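# The stationary density of barycentric subdivision is not smooth

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction

Chapter I. Contracting relations
1. Densities and relations
2. From finitely many derivatives to analyticity
3. Continuation along horodiscs; proof of Theorem 1

Chapter II. Barycentric subdivision
1. The seven-term functional equation
2. The endpoints
3. Solving the equation backwards

Chapter III. Complements
1. Walks with equally spaced directions
2. Varying the probabilities
3. The Anderson–Bernoulli model

References

## Introduction

The medians of a triangle cut it into six smaller triangles. If we choose one of these at random and repeat, the triangles almost surely become flat ([9], [10]), and their shapes are eventually governed by a Markov chain on flat triangles. A *flat triangle* is a triple of real numbers, not all equal. Its *shape* is the ratio of its shortest side to its longest, a number in $[0,\frac12]$. One step of the chain puts the vertices in a uniformly random order $(a,b,c)$ and applies the map
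$$(a,b,c)\longmapsto\Bigl(a,\ \frac{a+b}2,\ \frac{a+b+c}3\Bigr).\tag{0.1}$$
Diaconis and Miclo [9] showed that this chain has a unique invariant probability measure $\nu$, without atoms and of full support. They left open whether $\nu$ has a density. That it does was proved recently in [1], where it is asked (§5, question (3)) whether the density is Lipschitz, or smooth.

The measure $\nu$ is the folded stationary measure of a finitely supported random walk by Möbius maps. For non-elementary discrete groups such measures are singular [3], but the maps here do not generate a discrete group [2]. In the non-discrete case Bourgain [6] found, for every $k$, a finitely supported walk whose stationary density is $C^k$; see also [4]. Much less is known in the opposite direction. Bourgain observed that the density is never constant, and Kosenko [11] that its Fourier coefficients never decay faster than every exponential. The usual way to show that a stationary measure is irregular is to find a short interval carrying too much mass. This says nothing about the derivatives of a bounded density, since the singularities produced by different words might cancel.

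In this paper we:

(i) give a criterion for non-smoothness which is insensitive to such cancellation;

(ii) use it to answer the smoothness question of [1] in the negative, with an explicit bound on the number of derivatives; and

(iii) prove non-smoothness for other random walks, and for the integrated density of states of the Anderson–Bernoulli model at every coupling and almost every Bernoulli parameter.

**Theorem.** *The measure $\nu$ has no density of class $C^2$ on $[0,\frac12]$ with Lipschitz second derivative. In particular, its density is not $C^3$.*

Derivatives at the endpoints are one-sided. The theorem does not decide whether the density itself is Lipschitz, and that part of the question in [1] remains open.

The proof uses the stationarity equation in the unusual direction. Instead of expressing the density at a triangle through its values at the six parents, we solve for the parent at which the map to the parent stretches most. The other terms are then values of the density composed with contractions. In Chapter I we show that a density which satisfies such a relation near every point, and has enough derivatives, extends to a holomorphic 1-form on the Riemann sphere and therefore vanishes (Theorem 1). That contracting functional equations improve regularity is familiar from the theory of transfer operators [15]. The continuation step is a version of the "bootstrapping" used by Lewis and Zagier [12, Chapter III, §4] for their three-term equation, with horodiscs in place of wedges.

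In Chapter II we construct the relations (Theorem 2). At the shape $\frac12$ two parents are tied and differ by a parabolic map $M$, so solving for either one gains nothing. However, this shape occurs in two instances of the equation, which control $1+M$ and $1+M^2$ respectively, and these polynomials are coprime. All the numerical inequalities can be checked by hand.

Chapter III contains the results mentioned in (iii). The first is another application of Theorem 1. The other two use holomorphic continuation in the probabilities rather than in the space variable.

## Chapter I. Contracting relations

### 1. Densities and relations

Fix a positive definite quadratic form $N$ on $\mathbb R^2$. It makes $P=\mathbb P^1(\mathbb R)$ a circle of length $\pi$. By a *density* we mean a function $G$ on $\mathbb R^2\smallsetminus\{0\}$ with $G(tv)=t^{-2}G(v)$ for all real $t\ne0$. It defines the measure $G(1,x)\,dx$ on $P$. Up to a constant factor, the density of this measure with respect to arc length is the restriction $\rho$ of $G$ to $\{N=1\}$.

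For $M\in\mathrm{GL}_2(\mathbb R)$ put
$$(G|M)(v)=|\det M|\,G(Mv),\qquad \lambda_M(v)=\frac{|\det M|\,N(v)}{N(Mv)}.$$
Then $G|M$ is the density of the image of the measure under $M^{-1}$, and it corresponds to the function $\lambda_M\cdot(\rho\circ M)$. The number $\lambda_M(v)$ is the absolute value of the derivative of $M:P\to P$ at $v$. We have
$$(G|M)|M'=G|MM',\qquad \lambda_{MM'}(v)=\lambda_M(M'v)\,\lambda_{M'}(v).\tag{1.1}$$

We extend the action linearly to finite formal sums $X=\sum c_jM_j$, and call $X$ a *relation* for $G$ if $G=G|X$. We say that $X$ is *$k$-contracting at $v$* if
$$\lambda_{M_j}(v)<1\ \text{ for all } j,\qquad \sum_j|c_j|\,\lambda_{M_j}(v)^{k+1}<1.$$
For $k\ge1$, let $W^{k,\infty}$ denote the functions of class $C^{k-1}$ whose derivative of order $k-1$ is Lipschitz.

**Theorem 1.** *Let $k\ge1$ and let $G$ be a density of class $W^{k,\infty}$. Suppose that at every point of $P$ some relation for $G$ is $k$-contracting. Then $G=0$.*

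We first make the hypothesis uniform. By continuity and compactness, $P$ is covered by finitely many open arcs $U$, each with a relation $\sum c_jM_j$, such that
$$\sup_U\lambda_{M_j}\le\kappa,\qquad \sum_j|c_j|\sup_U\lambda_{M_j}^{k+1}\le q,\qquad \sum_j|c_j|\le C,\tag{1.2}$$
where $\kappa<1$, $q<1$ and $C$ are constants. Only these relations are used below.

### 2. From finitely many derivatives to analyticity

**Proposition 1.** *Under the hypotheses of Theorem 1, $\rho$ is $C^\infty$.*

*Proof.* Suppose that $\rho\in W^{n,\infty}$ with $n\ge k$. Differentiating a relation $n$ times gives, almost everywhere,
$$\rho^{(n)}=\sum_j\pm c_j\,\lambda_{M_j}^{n+1}\,(\rho^{(n)}\circ M_j)+h.$$
Here $h$ involves only derivatives of $\rho$ of order less than $n$, and so is Lipschitz.

Let $\Theta(\delta)<\infty$ be the supremum of the essential oscillation of $\rho^{(n)}$ over arcs of length at most $\delta$. For small $\delta$, each such arc lies in one of the $U$, and the corresponding maps $M_j$ shorten it. Since $\rho^{(n)}$ is bounded and the $\lambda_{M_j}$ are smooth, (1.2) gives
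$$\Theta(\delta)\le q\,\Theta(\delta)+O(\delta).$$
Hence $\Theta(\delta)=O(\delta)$, so $\rho^{(n)}$ agrees almost everywhere with a Lipschitz function. Thus $\rho\in W^{n+1,\infty}$, and the result follows by induction. ∎

**Proposition 2.** *Under the same hypotheses, $\rho$ is real-analytic.*

*Proof.* Lengths and inner products refer to $N$. For a unit vector $v$, let $v^\perp$ be its rotation through a right angle. Let $a_n(v)$ be the $n$th Taylor coefficient of $G(v+tv^\perp)$ at $t=0$.

Given $M$, put
$$v'=Mv/|Mv|,\qquad \lambda=\lambda_M(v),\qquad b=\langle Mv,Mv^\perp\rangle/|Mv|^2.$$
Then $M(v+tv^\perp)=|Mv|\bigl((1+bt)v'\pm\lambda t\,v'^\perp\bigr)$, and therefore
$$(G|M)(v+tv^\perp)=\frac{\lambda}{(1+bt)^2}\,G\Bigl(v'\pm\frac{\lambda t}{1+bt}\,v'^\perp\Bigr).$$
The coefficient of $t^n$ in this expression is
$$\sum_{m=0}^n\pm\binom{n+1}{m+1}\lambda^{m+1}b^{\,n-m}a_m(v').\tag{1.3}$$

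Let $b_0$ bound $|b|$ for all $v$ and all matrices in our finitely many relations. Choose $R$ with $\kappa R+b_0<R$, and set
$$D_n=\max_{m\le n}\ \max_v\ |a_m(v)|\,R^{-m-1}.$$
The sum (1.3) has modulus at most $D_n(\lambda R+|b|)^{n+1}$. Applying at each $v$ a relation which satisfies (1.2) there, we get
$$|a_n(v)|\,R^{-n-1}\le C\Bigl(\frac{\kappa R+b_0}R\Bigr)^{n+1}D_n\le\tfrac12D_n$$
for all large $n$. So $D_n=D_{n-1}$ for large $n$, and $D=\sup_nD_n$ is finite.

Finally, fix $v$ and $|t_1|\le1$. Apply (1.3) to the matrix which sends $v$ to $v+t_1v^\perp$ and fixes $v^\perp$. For this matrix $\lambda\le1$ and $|b|\le1$. It follows that the $n$th Taylor coefficient of $G(v+tv^\perp)$ at $t=t_1$ has modulus at most $D(R+1)^{n+1}$. This bound is uniform in $t_1$, which proves analyticity. ∎

### 3. Continuation along horodiscs; proof of Theorem 1

By Proposition 2, the 1-form $\omega=G(1,x)\,dx$ extends holomorphically to a neighbourhood of $P$ in $\mathbb P^1(\mathbb C)$. This includes the point at infinity, where $\omega=-G(y,1)\,dy$ with $y=1/x$. Matrices act on the coordinate $z$ through their action on the vector $(1,z)$, and the form attached to $G|M$ is $\operatorname{sgn}(\det M)\,M^*\omega$.

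For a real vector $v=(v_1,v_2)\neq0$ put
$$\mathcal D_v=\{z\in\mathbb C:\ |v_1z-v_2|^2<|\operatorname{Im}z|\}.$$
This is a pair of horodiscs, one in each half-plane, tangent to $P$ at the point $v_2/v_1$. As $N(v)\to\infty$ their spherical diameters tend to $0$. As $t\to0$ the sets $\mathcal D_{tv}$ increase to $\mathbb C\smallsetminus\mathbb R$. The transformation law for $\operatorname{Im}z$ gives
$$M\mathcal D_v=\mathcal D_{\tilde v},\qquad\text{where}\quad \tilde v=|\det M|^{-1/2}Mv,\quad N(\tilde v)=N(v)/\lambda_M(v).\tag{1.4}$$

Call $v$ *good* if there is a holomorphic 1-form on $\mathcal D_v$ which agrees with $\omega$ near the point of tangency. Such a form is unique. All $v$ with $N(v)$ sufficiently large are good.

Suppose that all $v$ with $N(v)\ge N_0$ are good, and let $N(v)\ge\kappa N_0$. Take a relation satisfying (1.2) at $v$. By (1.4), each $M_j$ maps $\mathcal D_v$ onto the pair of horodiscs of a good vector. The identity
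$$\omega=\sum_j c_j\operatorname{sgn}(\det M_j)\,M_j^*\omega$$
holds on $P$, and hence near $P$. Its right-hand side provides the required form on $\mathcal D_v$, so $v$ is good. Since $\kappa<1$, repeating this step shows that every $v\ne0$ is good.

Thus for each $x\in P$ there is a holomorphic form $\omega_x$ on $\mathbb C\smallsetminus\mathbb R$ which agrees with $\omega$ near $x$. By the identity theorem $\omega_x$ is locally constant in $x$, hence independent of $x$. So $\omega$ extends to a holomorphic 1-form on $\mathbb P^1(\mathbb C)$, and every such form is zero. ∎

## Chapter II. Barycentric subdivision

### 1. The seven-term functional equation

We describe an ordered flat triangle $(a,b,c)$ by its edges $e=(b-a,\ c-b,\ a-c)$, which lie in the plane $e_1+e_2+e_3=0$. Reordering the vertices permutes the edges, up to a common sign. The space of shapes is therefore the quotient of the projective line of this plane by $S_3$.

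The map (0.1) induces a linear map $T$ of the plane, with $(Te)_1=e_1/2$ and $(Te)_2=(e_2-e_3)/6$. Its inverse
$$T^{-1}e=(2e_1,\ 3e_2-e_1,\ -3e_2-e_1)$$
has determinant $6$. Let $\tilde\nu$ be the $S_3$-invariant lift of $\nu$ to the projective line. The measure $\frac16\sum_{\sigma\in S_3}(\sigma T)_*\tilde\nu$ is also $S_3$-invariant and projects to $\nu$, so it equals $\tilde\nu$.

Suppose that $\nu$ has a continuous density $f$. Then $\tilde\nu$ is given by a continuous symmetric function $F(e)$, homogeneous of degree $-2$, and stationarity reads
$$F(e)=\sum_{i\ne j}F(2e_i,\ 3e_j-e_i,\ -3e_j-e_i).\tag{2.1}$$

We introduce coordinates by
$$G(u,w)=F(2u,\ w-u,\ -w-u),\qquad N(u,w)=3u^2+w^2,$$
and call $x=w/u$ the *slope* of $(u,w)$. The symmetry of $F$ says that $G=G|J=G|S$, where
$$J(u,w)=(u,-w),\qquad S(u,w)=\Bigl(\frac{u+w}2,\ \frac{3u-w}2\Bigr).$$
Both are reflections preserving $N$.

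The six *mirror points* $x=0,\pm1,\pm3,\infty$ cut $P$ into six arcs, which are permuted transitively by the group generated by $J$ and $S$. On the arc $0\le x\le1$ the shape is $(1-x)/2$, and $G(1,x)$ is a constant multiple of $f\bigl((1-x)/2\bigr)$. The points $0,\pm3$ have shape $\frac12$, and the points $\pm1,\infty$ have shape $0$.

Taking $e=(t,s,-s-t)$ in (2.1) gives the *seven-term functional equation*
$$\begin{aligned}4\,G(s+t,\,t-s)={}&G(t,3s)+G(s+t,3s)+G(s,3t)\\&+G(s+t,3t)+G(s,3s+3t)+G(t,3s+3t).\end{aligned}\tag{2.2}$$

### 2. The endpoints

Reflection could a priori create corners at the mirror points. The functional equation rules this out.

**Proposition.** *If $f\in W^{3,\infty}[0,\frac12]$, then $G$ is of class $W^{3,\infty}$ on all of $P$.*

*Proof.* The density is continuous, and is $W^{3,\infty}$ on each of the six closed arcs.

At $(t,s)=(3,1)$ the seven arguments in (2.2) have slopes
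$$\tfrac12;\quad 1,\ \tfrac34,\ 9,\ \tfrac94,\ 12,\ 4.$$
Only the slope $1$ is a mirror point. Solving for that term shows that $G$ is $W^{3,\infty}$ near $x=1$, and hence, by symmetry, near $-1$ and $\infty$.

Next put $t=1$ and let $s$ be near $0$. Three terms of (2.2) have arguments near points of shape $0$, and so are $W^{3,\infty}$. The other four have arguments near points of shape $\frac12$. By symmetry, the jump of $\rho'$ has the same value $\Delta$ at all points of shape $\frac12$, and this value does not depend on the orientation. The derivative of each of the four terms therefore jumps at $s=0$ by a positive multiple of $\Delta$. Hence $\Delta=0$.

Since $\rho$ is even about each mirror point, the one-sided limits of $\rho''$ agree there too. So $\rho''$ is Lipschitz on $P$. ∎

### 3. Solving the equation backwards

**Theorem 2.** *Let $G$ be a density which satisfies (2.2) and $G=G|J=G|S$. Then at every point of $P$ some relation for $G$ is $3$-contracting.*

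*Proof.* By symmetry it suffices to treat slopes $x\in[0,1]$. Define linear maps $M_0,\dots,M_5$ by sending $(t,3s)$ respectively to
$$(s+t,\,t-s),\quad(s+t,\,3s),\quad(s,\,3t),\quad(s+t,\,3t),\quad(s,\,3s+3t),\quad(t,\,3s+3t).$$
Then $|\det M_0|=\frac23$, and $|\det M_j|=1$ for $j\ge1$. So (2.2) says that $G=G|A$, where
$$A=6M_0-M_1-M_2-M_3-M_4-M_5.$$

Write $\lambda_j=\lambda_{M_j}$ and $r=s/t=x/3$. Then $\lambda_j=(1+3r^2)/d_j$, where
$$\begin{aligned}d_0&=2+2r+2r^2,&d_1&=1+2r+4r^2,&d_2&=3+r^2,\\ d_3&=4+2r+r^2,&d_4&=3+6r+4r^2,&d_5&=4+6r+3r^2.\end{aligned}$$
The derivative of $(1+3r^2)/(a+br+cr^2)$ has the sign of $3br^2+(6a-2c)r-b$. For $b\ge0$ this is a convex function which is nonpositive at $0$. Thus on $r\geq 0$ it can change sign only from negative to positive, and the maximum of $\lambda_j$ on any interval in $x\ge0$ is attained at an endpoint. We need the following values.

| $x$ | $\lambda_0$ | $\lambda_1$ | $\lambda_2$ | $\lambda_3$ | $\lambda_4$ | $\lambda_5$ |
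|---|---|---|---|---|---|---|
| 0 | 1/2 | 1 | 1/3 | 1/4 | 1/3 | 1/4 |
| 1/4 | 147/314 | 147/172 | 147/433 | 147/601 | 147/508 | 147/651 |
| 3/4 | 19/42 | 19/28 | 19/49 | 19/73 | 19/76 | 19/91 |
| 1 | 12/26 | 12/19 | 12/28 | 12/43 | 12/49 | 12/57 |
| 2 | 21/38 | 21/37 | 21/31 | 21/52 | 21/79 | 21/84 |
| 3 | 2/3 | 4/7 | 1 | 4/7 | 4/13 | 4/13 |

For a formal sum $X=\sum c_MM$, put $\|X\|_x=\sum|c_M|\,\lambda_M(x)^4$. This is subadditive in $X$. By (1.1),
$$\|XM\|_x=\|X\|_{Mx}\,\lambda_M(x)^4.$$

*The range $\frac14\le x\le1$.* Here all $\lambda_j$ are less than $1$, and the table gives
$$\|A\|_x\le6(0.47)^4+(0.86)^4+(0.43)^4+3(0.29)^4<0.9.$$
So $A$ is $3$-contracting. On the smaller interval $[\frac34,1]$ we may replace $0.86$ by $0.68$, which gives
$$\|A\|_x<0.57\qquad(\tfrac34\le x\le1).\tag{2.3}$$

*The range $0\le x\le\frac14$.* The obstacle here is the parabolic map $M_1(u,w)=(u+w/3,\,w)$, for which $\lambda_1(0)=1$. We derive two identities involving it.

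First move the term $M_1$ in $G=G|A$ to the left, and substitute $G=G|A$ once more into the term $M_0$. This gives
$$G|(1+M_1)=G|B,\qquad B=6AM_0-M_2-M_3-M_4-M_5.\tag{2.4}$$
For $0\le x\le\frac14$ the slope $M_0x=(1-r)/(1+r)$ lies in $[\frac{11}{13},1]$. By (2.3) and the table,
$$\|B\|_x\le6(0.57)(0.5)^4+2(0.34)^4+2(0.25)^4<0.25.\tag{2.5}$$

Next move the term $M_2$ to the left instead:
$$G|(1+M_2)=G|B',\qquad B'=6M_0-M_1-M_3-M_4-M_5.$$
Direct multiplication gives $SM_2S(u,w)=(u+2w/3,\,-w)$, that is, $SM_2S=JM_1^2$. Since $G$ is invariant under $S$ and $J$, acting with $S$ on the last identity gives
$$G|(1+M_1^2)=G|B'S.\tag{2.6}$$
For $0\le x\le\frac14$ the slope $Sx=(3-x)/(1+x)$ lies in $[2,3]$, and $\lambda_S=1$. The table gives
$$\|B'S\|_x\le6\bigl(\tfrac23\bigr)^4+2\bigl(\tfrac47\bigr)^4+2\bigl(\tfrac4{13}\bigr)^4<1.42.\tag{2.7}$$

Now $2=(1+M_1^2)+(1+M_1)(1-M_1)$. By (2.4) and (2.6),
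$$X=\tfrac12\,(B'S+B-BM_1)$$
is therefore a relation for $G$. The map $M_1$ sends $[0,\frac14]$ into itself, with $\lambda_1\le1$ there. So (2.5) and (2.7) give
$$\|X\|_x<\tfrac12(1.42+0.25+0.25)=0.96.$$
The same bounds show that every matrix $M$ occurring in $X$ has $\lambda_M(x)\le\frac23$. Hence $X$ is $3$-contracting on this range. ∎

*Proof of the theorem of the introduction.* Suppose that $\nu$ has a density $f\in W^{3,\infty}[0,\frac12]$. By §§1–2, the density $G$ is of class $W^{3,\infty}$ and satisfies the hypotheses of Theorem 2. Theorem 1 gives $G=0$, which is impossible because $\nu$ has mass $1$. ∎

*Remark.* Two of the six branches of the chain fix the shape $\frac12$, each with derivative $\frac23$. This suggests a singularity there of order $\alpha$, where $\frac13(\frac32)^{\alpha+1}=1$, that is, $\alpha=1.709\ldots$. If its amplitude is nonzero, then the density is not even $C^2$. We have not proved this.

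## Chapter III. Complements

In this chapter $N$ is the standard Euclidean form. A probability measure $\nu$ on $P$ is *stationary* for matrices $g_j$ with probabilities $p_j$ if $\nu=\sum p_j(g_j)_*\nu$.

### 1. Walks with equally spaced directions

Consider a walker in the hyperbolic plane who repeatedly turns through a uniformly chosen multiple of $2\pi/n$ and then performs a fixed motion $g$. The step may be arbitrarily short, and no arithmetic condition is imposed on $g$.

**Proposition.** *Let $n\ge2$, let $R$ be the rotation of $\mathbb R^2$ through $\pi/n$, and let $g\in\mathrm{SL}_2(\mathbb R)\smallsetminus\mathrm{SO}(2)$. Then no stationary measure for the uniform distribution on $\{R^jg:0\le j<n\}$ has a $C^\infty$ density.*

*Proof.* Put $h=g^{-1}$. A stationary density satisfies $nG=\sum_jG|hR^j$. It is therefore $R$-invariant, and it has the relation
$$X=n\,g-\sum_{j=1}^{n-1}hR^jg.$$

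Let $v_0$ be the direction most stretched by $g$, let $a>1$ be the stretching factor, and put $y_0=gv_0$. Suppose that $v$ is at distance $\theta\le\pi/2n$ from $v_0$. Since $\theta\le\pi/4$,
$$\lambda_g(v)^{-1}=a^2\cos^2\theta+a^{-2}\sin^2\theta>1.$$
Consequently $y=gv$ is at distance less than $\pi/2n$ from $y_0$, and each $R^jy$ with $0<j<n$ is at distance more than $\pi/2n$ from $y_0$. The function $\lambda_h$ decreases strictly with the distance from $y_0$. Hence
$$\lambda_{hR^jg}(v)=\lambda_h(R^jy)/\lambda_h(y)<1.$$

By compactness, $X$ is $k$-contracting on this closed arc for some $k$. The translates of the arc by powers of $R$ cover $P$, so Theorem 1 applies. ∎

### 2. Varying the probabilities

Call matrices $g_1,\dots,g_m\in\mathrm{SL}_2(\mathbb R)$ *non-elementary* if they generate an unbounded semigroup which preserves no nonempty finite subset of $P$. For each positive probability vector $p$ there is then a unique stationary measure $\nu_p$, and it has no atoms [5].

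We also use Le Page's contraction estimate [5, Part A, Chapter V]. Let $d$ be the sine of the angle between two lines. There are $\alpha\in(0,1]$ and $n\ge1$ such that
$$\sup_{x\ne y}\ \sum_{|w|=n}|p_w|\Bigl(\frac{d(g_wx,g_wy)}{d(x,y)}\Bigr)^\alpha<1.\tag{3.1}$$
Here $g_w$ and $p_w$ denote the products along the word $w$.

The first lemma below is a uniform version of an argument of Peres [13]. The second is standard potential theory; it is used here as in Christiansen's work on generic resonance counts [8].

**Lemma 1.** *Let $g_1,\dots,g_m$ depend continuously on a parameter $E$ in a compact interval, and be non-elementary for every $E$. Let $p(t)$, $0<t<1$, be an affine path of positive probability vectors. There is a connected open set $\Omega\subset\mathbb C$ containing $(0,1)$ with the following property. For every Lipschitz function $\varphi$, the function $t\mapsto\nu_{E,p(t)}(\varphi)$ extends holomorphically to $\Omega$. The extension is continuous in $E$, and is $O(\|\varphi\|_{\rm Lip})$ uniformly in $E$ and locally uniformly in $t$.*

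*Proof.* The ratio in (3.1) equals $(\lambda_{g_w}(x)\lambda_{g_w}(y))^{1/2}$, which is continuous in all variables. So (3.1) persists, with a uniform bound less than $1$, for $(E,t)$ near a given $(E_0,t_0)$, even when $t$ is complex.

Put $Q\varphi=\sum p_j(t)\,\varphi\circ g_j$. On this neighbourhood the $\alpha$-Hölder seminorm of $Q^l\varphi$ tends to zero geometrically in $l$. Since $\sum p_j(t)=1$, that seminorm also bounds $\|Q^{l+1}\varphi-Q^l\varphi\|_\infty$ up to a constant. Hence $Q^l\varphi$ converges uniformly to a constant function on $P$. Its value is holomorphic in $t$, continuous in $E$, and $O(\|\varphi\|_{\rm Lip})$. For real $t$ it equals $\nu_{E,p(t)}(\varphi)$.

Compactness in $E$ gives a disc about each $t_0$ which works for all $E$. Let $\Omega$ be the union of these discs. ∎

**Lemma 2.** *Let $c_n$ ($n\in\mathbb Z$) be holomorphic on such a set $\Omega$, with $c_n(t)=O(1+|n|)$ locally uniformly. If the sequence $c_n(t)$ is rapidly decreasing for a set of $t\in(0,1)$ of positive measure, then it is rapidly decreasing for every $t\in\Omega$.*

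*Proof.* The functions $u_n=\log|c_n|/\log(2+|n|)$ are subharmonic and locally uniformly bounded above. By Egorov's theorem they tend to $-\infty$ uniformly on a compact set $K\subset(0,1)$ of positive length.

Given $t\notin K$, choose a domain $\Omega'\Subset\Omega$ containing $K$ and $t$. The set $K$ is not polar, so its harmonic measure $\eta$ in $\Omega'\smallsetminus K$, seen from $t$, is positive. The two-constants theorem [14] gives $u_n(t)\le\eta\sup_Ku_n+O(1)$, which tends to $-\infty$. ∎

**Theorem 3.** *Let $g_1,\dots,g_m$ be non-elementary, with $g_1$ hyperbolic. For Lebesgue almost every probability vector $p$, there is no open arc meeting the support of $\nu_p$ on which $\nu_p$ has a $C^\infty$ density.*

*Proof.* Let $x_+$ be the attracting fixed point of $g_1$, and let $\Lambda$ be the closure of its orbit under the semigroup. The support of $\nu_p$ is closed, infinite and invariant under the semigroup, so it contains $x_+$ and hence $\Lambda$. Since $\Lambda$ carries a stationary measure, uniqueness shows that the support equals $\Lambda$.

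It suffices to treat one arc $I$ meeting $\Lambda$, taken from a countable basis. Choose a point $y=g_wx_+$ in $I$, and a function $\chi\in C_c^\infty(I)$ equal to $1$ near $y$. Fix a positive probability vector $p'$ of length $m-1$, and put $p(t)=(t,(1-t)p')$.

If $U$ is a small arc about $x_+$, the arcs $g_wg_1^lU$ contain $y$ and have length $O(\kappa^l)$, for some $\kappa<1$ independent of $t$. Stationarity gives
$$\nu_{p(t)}(g_wg_1^lU)\ge p(t)_w\,t^l\,\nu_{p(t)}(U).$$
So for $t>\kappa$ the measure $\chi\nu_{p(t)}$ has no bounded density.

Apply Lemmas 1 and 2 to the Fourier coefficients of $\chi\nu_{p(t)}$. They show that this measure is smooth only for a null set of $t$. The set of $p$ for which $\chi\nu_p$ is smooth is Borel, so Fubini's theorem in $(t,p')$ completes the proof. ∎

### 3. The Anderson–Bernoulli model

Fix $\beta>0$, and let
$$(H\psi)_n=\psi_{n+1}+\psi_{n-1}+V_n\psi_n$$
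on $\ell^2(\mathbb Z)$. The $V_n$ are independent, equal to $\beta$ with probability $p$ and to $0$ otherwise. The spectrum is almost surely $[-2,2]\cup[\beta-2,\beta+2]$. We call the energies lying in exactly one of these two intervals the *outer bands*. Let $\mathcal N_p$ be the integrated density of states.

Halperin's argument, made rigorous by Simon and Taylor [16], shows that $\mathcal N_p$ is not Lipschitz when $\beta$ is large in terms of $p$. For certain small algebraic couplings, on the other hand, Bourgain [7] obtains any prescribed finite number of derivatives away from the spectral edges. The following result holds at every coupling.

**Theorem 4.** *For every $\beta>0$ and almost every $p\in(0,1)$, the function $\mathcal N_p$ is not $C^\infty$ on any open interval contained in the outer bands.*

*Proof.* Again it suffices to treat one interval $I$. We assume that $I\subset(-2,2)\smallsetminus[\beta-2,\beta+2]$. The other band is handled by exchanging the roles of the two values of the potential. Choose $\chi\in C_c^\infty(I)$ equal to $1$ on an open subinterval $I'$.

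The transfer matrices are $g_V=\left(\begin{smallmatrix}E-V&-1\\1&0\end{smallmatrix}\right)$ for $V=0,\beta$. They are non-elementary for every $E$, because $g_0g_\beta^{-1}$ and $g_0^{-1}g_\beta$ are parabolic with different fixed points. The formulas of Furstenberg and Thouless [5] express the Lyapunov exponent as
$$L_p(E)=\int\Bigl(p\log\frac{|g_\beta v|}{|v|}+(1-p)\log\frac{|g_0v|}{|v|}\Bigr)d\nu_{E,p}(v)=\int\log|E-E'|\,d\mathcal N_p(E').$$
By the second formula, $L_p'$ is a multiple of the Hilbert transform of $\mathcal N_p'$, in the sense of distributions. Hence $L_p$ and $\mathcal N_p$ are smooth on the same open intervals. By the first formula and Lemma 1, the functions
$$c_n(p)=\int\chi(E)\,L_p(E)\,e^{inE}\,dE$$
extend holomorphically to a common $\Omega$, with locally uniform bounds.

Suppose that $\mathcal N_p$ is smooth on $I$ for a set of $p$ of positive measure. Since $I$ has length less than $2\pi$, Lemma 2 shows that $\chi L_p$ is smooth for every $p\in(0,1)$. Thus $\mathcal N_p$ is smooth on $I'$ for every $p$. We now contradict this for $p$ near $1$ by Halperin's argument.

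Consider the potential which is $0$ on $[1,\ell]$ and $\beta$ elsewhere. The corresponding operator has essential spectrum $[\beta-2,\beta+2]$. Plane waves cut off to $[1,\ell]$ show that its spectrum meets $I'$ when $\ell$ is large. Fix such an $\ell$. There is then an eigenvalue $E_0\in I'$, with an eigenfunction $\psi_n=O(\kappa^{|n|})$ for some $\kappa<1$.

Let $\phi$ be the restriction of $\psi$ to $-M<n<\ell+M$. For every potential which agrees with the given one on the block $[-M,\ell+M]$, the vector $(H-E_0)\phi$ is supported in that block and has norm at most $C\kappa^M\|\phi\|$.

Divide $\mathbb Z$ into consecutive blocks of this length. Almost surely, a proportion $(1-p)^\ell p^{2M+1}$ of them carry a translate of the given pattern. The corresponding translates of $\phi$ have disjoint supports, and so do their images under $H-E_0$. Thus $H-E_0$ has norm at most $C\kappa^M$ on their span. Counting eigenvalues in large boxes, we obtain
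$$d\mathcal N_p\bigl([E_0-C\kappa^M,\ E_0+C\kappa^M]\bigr)\ \ge\ \frac{(1-p)^\ell\,p^{2M+1}}{\ell+2M+1}.$$
If $p^2>\kappa$, letting $M\to\infty$ shows that $\mathcal N_p$ is not Lipschitz at $E_0$. This is the required contradiction. ∎

*Remark.* Theorems 3 and 4 say nothing about a prescribed choice of probabilities, such as $p=\frac12$. In particular, Theorem 3 would not give the result of Chapter II. Nor do the results here decide whether some non-elementary finitely supported walk has a $C^\infty$ stationary density.
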